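\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{setspace,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\QQ{\mathbb{Q}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\cP{\mathcal{P}}
\def\I{\mathbf{1}}
\def\bs{\mathsf{b}}
\def\ow{\textup{o}}
\def\m{\textup{m}}
\def\LL{\textup{L}}
\def\UU{\textup{U}}
\def\Op{O_{\Pr}}
\def\op{o_{\Pr}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\expit}{expit}
\allowdisplaybreaks

\begin{document}
\onehalfspacing

\title{\bf\Large Sharp Sensitivity Analysis via Augmented Lagrangian Bootstrap under the Robust Marginal Sensitivity Model}
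\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strong unmeasured confounder can invalidate both unconfoundedness and overlap. The robust marginal sensitivity model of Cui and Li (2025) allows for this by leaving a fraction of the units arbitrarily confounded. Their confidence intervals for the overlap-weighted average treatment effect need an enlarged sensitivity parameter and a Bonferroni correction, and they left sharp analysis as an open problem. In this paper, we solve that problem. We first determine the sharp bounds. These require the latent propensity score to be calibrated, a restriction that no amount of covariate balancing can replace. We then construct a percentile bootstrap from an augmented Lagrangian. It uses the sensitivity parameters as specified, needs no Bonferroni correction, and is uniformly asymptotically valid. Its endpoints converge to the sharp bounds under the same fourth-moment conditions as before, without smoothness assumptions or an outcome model. Under further conditions, it also has exact asymptotic coverage and attains the efficiency bound. In an explicit example, the earlier intervals are longer than ours by an arbitrarily large factor.
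\end{abstract}

{\bf Keywords}: calibration; duality; extreme confounding; overlap weights; partial identification

\section{Introduction}

Observational data identify an average treatment effect when treatment is unconfounded given the covariates and every unit has a chance of receiving either treatment \citep{RR83}. A hidden confounder can defeat both requirements at once, since it may determine the treatment of some units completely. A sensitivity analysis reports the effects that remain possible under a stated limit on such confounding. It is called sharp if, in large samples, it reports only effects that are compatible with the data and with that limit. An analysis that is not sharp can make a robust finding look fragile.

Much recent work uses the marginal sensitivity model of \citet{Tan06}, which bounds the change in the odds of treatment caused by the confounder. \citet{ZSB19} gave percentile bootstrap intervals under this model. \citet{DG23} showed that those intervals are too wide and that balancing conditional quantiles of the outcome makes them sharp, and \citet{DGK25} developed efficient inference. Sharp bounds are also known for instrumental variable estimands \citep{OT26} and for mean potential outcomes under average restrictions on confounding \citep{ZZ22}. In another direction, \citet{BK22} allowed a fraction of the units to be arbitrarily confounded, with bounded outcomes.

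\citet{CL25} combined the two kinds of restriction in their robust marginal sensitivity model, in which the odds ratio bound $\Lambda$ may fail for a fraction $\delta$ of the units. They studied the overlap-weighted effect of \citet{LMZ18}, with weights computed from the true propensity score. Their main result is that an augmented percentile bootstrap gives intervals with asymptotic coverage at least $1-2\alpha-\zeta$. It has three limitations. The bootstrap must be run with some $\Lambda'>\Lambda$. An error probability $\zeta$ is spent on predicting the number of exceptional units. Finally, the intervals need not converge to the sharp bounds, and their Section 8 poses sharp analysis as an open problem.

In this paper, we remove all three limitations. We first characterize the identified set (Theorem \ref{thm:id}). The answer differs from that of \citet{DG23}: because the estimand depends on the latent propensity score, one must balance functions of that score as well as of the covariates. Balancing every function of the covariates is generally insufficient, even when $\delta=0$ (Proposition \ref{prop:balance}).

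We then propose confidence intervals computed by convex programming. Our main result, Theorem \ref{thm:main}, shows that they cover the whole identified set with asymptotic probability at least $1-2\alpha$, uniformly over distributions, and that they converge to this set. The regularity conditions are a subset of those of \citet{CL25}. At this level of generality no rate of convergence is possible (Proposition \ref{prop:norate}). When the dual problem has a solution, we obtain the $n^{-1/2}$ rate and, under a uniqueness condition and suitable tuning, exact coverage and efficiency (Theorem \ref{thm:eff}).

Our construction draws on several earlier ideas. The duality step is of the kind used for latent variable models by \citet{EGH10}, \citet{BMM11} and \citet{BLM26}. \citet{IH23} used kernels to impose moment restrictions in sensitivity analysis; theirs condition on observed variables, whereas ours also condition on the latent score. Comparison with an infeasible bootstrap is due to \citet{ZSB19} and is also central in \citet{CL25}. \citet{JLS23} exploited the fact that inaccurate multipliers still give valid bounds. The augmented Lagrangian is classical \citep{Roc76}, and \citet{Gaf24} used two levels of regularization to correct bias in finite-dimensional linear programs under constraint qualifications. Our program is infinite-dimensional, and Theorem \ref{thm:main} assumes no constraint qualification.

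\section{Framework and notation}

\subsection{Potential outcomes and the overlap-weighted treatment effect}

Each unit has potential outcomes $Y(1)$ and $Y(0)$, a treatment $Z\in\{0,1\}$, observed covariates $X\in\R^p$ and an unobserved confounder $U$. We observe $n$ independent copies of $O=(X,Z,Y)\sim P$, where $Y=Y(Z)$. For a distribution $F$ we write $Ff=\int f\,dF$. Throughout, $P|Y|<\infty$ and $0<P(Z=1)<1$.

\begin{assumption}\label{asmp:ign}
$Z$ is independent of $(Y(1),Y(0))$ given $(X,U)$.
\end{assumption}

The true propensity score $e_\star=\Pr(Z=1\mid X,U)$ may equal $0$ or $1$. The overlap-weighted average treatment effect is
\begin{equation}\label{eq:tau}
\tau_\ow=\frac{\E[e_\star(1-e_\star)\{Y(1)-Y(0)\}]}{\E\{e_\star(1-e_\star)\}}
=\frac{\E\{(Z-e_\star)Y\}}{\E\{Z(1-e_\star)\}},
\end{equation}
where the second equality follows by conditioning on $(X,U)$.

\subsection{Robust marginal sensitivity model}

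Let $e_\m(x)\in(0,1)$ be a reference propensity score determined by $P$. For identification it can be any such function, including $P(Z=1\mid X=x)$. For inference we follow \citet{CL25} and use a possibly misspecified logistic model. That is, $e_\m(x)=\expit\{\beta_0^\top s(x)\}$, where $s$ is a given vector of functions, $\expit=\logit^{-1}$, and $\beta_0$ solves $P[\{Z-e_\m(X)\}s(X)]=0$. Define
\[
W=\logit(e_\star)-\logit\{e_\m(X)\}\in[-\infty,\infty].
\]

\begin{assumption}[Robust marginal sensitivity model]\label{asmp:rmsm}
For $z=0,1$, $\Pr(|W|\le\log\Lambda_z\mid Z=z)\ge1-\delta_z$.
\end{assumption}

The parameters $\Lambda_z\in[1,\infty)$ and $\delta_z\in[0,1]$ are fixed. We exclude only $\delta_1=\delta_0=1$, for which the assumption is vacuous. The \emph{identified set} consists of the values of $\tau_\ow$ over all distributions of $(Y(1),Y(0),Z,X,U)$ that satisfy Assumptions \ref{asmp:ign} and \ref{asmp:rmsm} and under which $O\sim P$.

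\section{Sharp identification of the overlap-weighted treatment effect}

\subsection{Calibration of the latent propensity score}

We attach to each unit a latent vector $V=(W,D_1,D_0)$, where $D_z=1$ marks the unit as exempt from the bound $\Lambda_z$. It takes values in
\[
\cV=\big\{(w,d_1,d_0)\in[-\infty,\infty]\times\{0,1\}^2:\ |w|\le\log\Lambda_z\text{ whenever }d_z=0\big\}.
\]
Using $\expit(w)$ as the first coordinate, we regard $\cV$ as a compact subset of $\R^3$. Write $e=e(x,w)=\expit[\logit\{e_\m(x)\}+w]$. Let $\Pi(F)$ be the set of distributions of $(O,V)$ under which $O\sim F$, and let $\cQ$ be the set of $Q\in\Pi(P)$ such that
\begin{equation}\label{eq:calib}
Q(Z=1\mid X,V)=e(X,W),\qquad Q(D_z=1\mid Z=z)=\delta_z\quad(z=0,1).
\end{equation}
The first restriction says that the latent score is calibrated. It implies $Q\{(Z-e)q(X,V)\}=0$ for every bounded $q$. Covariate balancing uses only those $q$ that do not depend on $V$. Both restrictions in \eqref{eq:calib} are linear in $Q$, so $\cQ$ is convex despite the combinatorial form of Assumption \ref{asmp:rmsm}.

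We collect these restrictions into one estimating function. Let $\mathcal H$ be the reproducing kernel Hilbert space on $\R^{p+3}$ with kernel
\[
K(a,a')=\tfrac12+\tfrac12\exp(-\|a-a'\|_1),
\]
and let $\HH=\mathcal H\times\R^2$. Define the $\HH$-valued function
\[
r(o,v)=\big((z-e)K((x,v),\cdot),\ z(d_1-\delta_1),\ (1-z)(d_0-\delta_0)\big).
\]
Then $\|r\|\le\sqrt2$, and \eqref{eq:calib} is equivalent to $Qr=0$ by Lemma \ref{lem:den} in the supplementary material. For $t\in\R$ and a multiplier $\eta=(q,\lambda_1,\lambda_0)\in\HH$, define
\begin{align*}
\psi_{t,\eta}(o,v)&=(z-e)(y-tz)-\langle\eta,r(o,v)\rangle\\
&=(z-e)\{y-tz-q(x,v)\}-\lambda_z(d_z-\delta_z).
\end{align*}
A bar denotes maximization over the latent vector, so $\bar\psi_{t,\eta}(o)=\max_{v\in\cV}\psi_{t,\eta}(o,v)$.

\subsection{Sharp sensitivity bounds}

In line with \eqref{eq:tau}, let $\kappa(Q)=Q\{Z(1-e)\}$ and $\tau(Q)=Q\{(Z-e)Y\}/\kappa(Q)$.

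\begin{theorem}\label{thm:id}
The identified set is $\{\tau(Q):Q\in\cQ\}$. It is either empty or a compact interval $[\tau^-,\tau^+]$. For every $t\in\R$,
\begin{equation}\label{eq:dual}
\inf_{\eta\in\HH}P\bar\psi_{t,\eta}=\max_{Q\in\cQ}\kappa(Q)\{\tau(Q)-t\},
\end{equation}
where a maximum over the empty set is $-\infty$. Consequently,
\[
\tau^+=\inf\{t:P\bar\psi_{t,\eta}<0\text{ for some }\eta\in\HH\}.
\]
\end{theorem}

The lower bound follows by changing the sign of $Y$, so we concentrate on $\tau^+$. The set $\cQ$ is nonempty whenever Assumptions \ref{asmp:ign} and \ref{asmp:rmsm} hold. It can be empty if $e_\m$ is badly misspecified. We write $\cQ^+=\{Q\in\cQ:\tau(Q)=\tau^+\}$ for the set of worst-case distributions.

One might hope that, as in \citet{DG23}, a well-chosen function of the covariates would suffice. The next proposition rules this out even under the usual marginal sensitivity model. Let $\tau^{\mathrm{bal}}$ be the supremum of $\tau(Q)$ over those $Q\in\Pi(P)$ under which $|W|\le\log\Lambda$ and $\E(Z-e\mid X)=0$. These distributions satisfy the balancing constraint of \citet{CL25} for every choice of covariate functions.

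\begin{proposition}\label{prop:balance}
Let $\delta_1=\delta_0=0$, $\Lambda_1=\Lambda_0=\Lambda>1$ and $e_\m(X)=P(Z=1\mid X)$. Suppose that the distribution functions $F_z(\cdot\mid x)$ of $Y$ given $(X,Z)=(x,z)$ are continuous, and are strictly increasing where they lie in $(0,1)$. Then $\tau^{\mathrm{bal}}>\tau^+$ unless
\[
F_1^{-1}\Big(\frac{\Lambda}{1+\Lambda}\,\Big|\,X\Big)-F_0^{-1}\Big(\frac1{1+\Lambda}\,\Big|\,X\Big)=\tau^+\quad\text{almost surely}.
\]
\end{proposition}

Thus any variation of this quantile contrast with $X$ prevents covariate balancing from being sharp.

\section{Augmented Lagrangian percentile bootstrap}

\subsection{Construction of the confidence bounds}

Calibration cannot in general be imposed exactly in a sample. If the $X_i$ are distinct, it forces every latent score to equal $Z_i$. We therefore penalize departures from it. Let $e_\beta$, $r_\beta$ and $\psi_{t,\eta,\beta}$ be the functions above with $\beta_0$ replaced by $\beta$. For $\rho>0$, define
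\begin{equation}\label{eq:M}
M(t;F,\beta,\eta,\rho)=\max_{Q\in\Pi(F)}\Big\{Q\psi_{t,\eta,\beta}-\frac1{2\rho}\|Qr_\beta\|^2\Big\}.
\end{equation}
This is nonincreasing and $1$-Lipschitz in $t$. Choose a sequence $\epsilon_n$ with $1/\log n\le\epsilon_n\le1$ for large $n$, and put
\[
\gamma_n=n^{-1/8},\qquad\rho_n=\epsilon_n^{-2}n^{-1/2}.
\]

First, we estimate a multiplier. Let $\Pr_n$ be the empirical distribution and $\hat\beta$ the logistic maximum likelihood estimator. Set
\[
\hat t=\sup\{t:M(t;\Pr_n,\hat\beta,0,\gamma_n)\ge0\},\qquad\hat\eta=\gamma_n^{-1}\hat Qr_{\hat\beta},
\]
where $\hat Q$ attains the maximum at $\hat t$. By strict concavity of $-\|\cdot\|^2$, the value of $\hat\eta$ does not depend on the choice of $\hat Q$. We set $\hat\eta=0$ if $\hat t$ is infinite, and we set a maximum likelihood estimator to zero if it is not uniquely defined.

Second, we bootstrap with $\hat\eta$ held fixed. Let $(k_{\bs1},\ldots,k_{\bs n})\sim\text{Multinomial}(n;n^{-1},\ldots,n^{-1})$. Let $\Pr_\bs$ put mass $k_{\bs i}/n$ at $O_i$, and let $\hat\beta_\bs$ be the estimator computed from $\Pr_\bs$. Define
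\begin{equation}\label{eq:boot}
M_\bs(t)=M(t;\Pr_\bs,\hat\beta_\bs,\hat\eta,\rho_n),\qquad
\hat\tau_\bs=\sup\{t:M_\bs(t)\ge-\epsilon_nn^{-1/2}\}.
\end{equation}
The upper confidence bound $\UU_\alpha$ is the $1-\alpha$ quantile of $\hat\tau_\bs$ given the data, for $\alpha\in(0,1)$. The lower bound $\LL_\alpha$ is the negative of the upper bound computed from $-Y$.

Each part of \eqref{eq:boot} has a separate role. At a worst-case distribution the restrictions fail in the sample by $\Op(n^{-1/2})$. The penalty for this is $\Op(\epsilon_n^2n^{-1/2})$, and the small margin $\epsilon_nn^{-1/2}$ absorbs it when $\epsilon_n\to0$. A fixed violation, in contrast, incurs a diverging penalty, which gives sharpness. The multiplier $\hat\eta$ removes the leading bias caused by penalization.

\subsection{Optimization for the confidence bounds}

For an empirical distribution, \eqref{eq:M} chooses one distribution on $\cV$ for each unit. If $\cV$ is replaced by a grid $v_1,\ldots,v_J$, the variables are masses $p_{ij}\ge0$ with $\sum_jp_{ij}=k_{\bs i}/n$, and the objective is a concave quadratic function of them. No integer variables occur. The value converges to \eqref{eq:M} as the grid is refined, because $\psi$ and $r$ are continuous on the compact set $\cV$. The root in \eqref{eq:boot} can be found by bisection. The results below refer to the exact programs.

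\section{Confidence intervals for the overlap-weighted treatment effect}

\subsection{Validity and sharpness}

\begin{condition}\label{cond:mom}
For a finite constant $C$: (i) $PY^4\le C$ and $P\|s(X)\|^4\le C$; (ii) $P(Z=z)\ge1/C$ for $z=0,1$; (iii) $\|\beta_0\|\le C$, and the eigenvalues of $\mathcal I=P\{e_\m(1-e_\m)ss^\top\}$ are at least $1/C$.
\end{condition}

Every distribution satisfying Condition 1 of \citet{CL25} satisfies this condition for some $C$. Let $\cP_C$ be the class of distributions that satisfy Condition \ref{cond:mom} and have a nonempty identified set.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\epsilon_n\to0$, then for every $C$,
\begin{equation}\label{eq:valid}
\limsup_{n\to\infty}\sup_{P\in\cP_C}\Pr_P\{\tau^+(P)>\UU_\alpha\}\le\alpha,
\end{equation}
and the same bound holds for the event $\tau^-(P)<\LL_\alpha$.
\item[(ii)] For every $P\in\cP_C$, we have $\LL_\alpha\to\tau^-$ and $\UU_\alpha\to\tau^+$ in probability. If Condition \ref{cond:mom} holds and the identified set is empty, then $[\LL_\alpha,\UU_\alpha]$ is empty with probability tending to one.
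\end{enumerate}
\end{theorem}

For example, take $\epsilon_n=1/\log n$. Under Assumptions \ref{asmp:ign} and \ref{asmp:rmsm} and Condition \ref{cond:mom}, the interval $[\LL_\alpha,\UU_\alpha]$ is then an asymptotic $1-2\alpha$ confidence interval for $\tau_\ow$. Compared with Theorem 4 and Corollary 1 of \citet{CL25}, there is no enlargement of $\Lambda_z$ or $\delta_z$ and no term $\zeta$, and the coverage is uniform. Moreover, the limit cannot be improved. By Theorem \ref{thm:id}, the observed distribution is compatible with $\tau_\ow=\tau^+$, so no valid upper confidence bound can converge to a smaller number.

\subsection{Rate of convergence and efficiency}

Theorem \ref{thm:main}(ii) gives no rate, and no uniformly valid procedure can give one without further conditions.

\begin{proposition}\label{prop:norate}
Let $s\equiv1$ and $\min(\Lambda_1,\Lambda_0)>1$. Suppose that $\UU'$ satisfies \eqref{eq:valid} with $C=4$. For every positive sequence $a_n\to0$, there is a $P\in\cP_4$, with $X$ uniform on $[0,1]$ and $Y$ binary, such that $\limsup_n\Pr_P(\UU'-\tau^+\ge a_n)\ge1-\alpha$.
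\end{proposition}

We therefore fix $P\in\cP_C$ and consider two further conditions.

\begin{condition}\label{cond:dual}
There is an $\eta\in\HH$ with $P\bar\psi_{\tau^+,\eta}=0$.
\end{condition}

\begin{condition}\label{cond:unique}
All members of $\cQ^+$ induce the same distribution of $(O,W)$.
\end{condition}

Condition \ref{cond:dual} says that the infimum in \eqref{eq:dual} is attained at $t=\tau^+$. With continuous covariates this is a smoothness requirement. The minimizers need not be unique. They form a closed convex set, and we let $\eta_\star$ be the one with the smallest norm.

\begin{proposition}\label{prop:cond}
Let $P\in\cP_C$. (i) If $X$ has finite support and $Y$ is bounded, then Condition \ref{cond:dual} holds. (ii) If Condition \ref{cond:dual} holds and the distribution of $Y$ given $(X,Z)$ is almost surely atomless, then Condition \ref{cond:unique} holds.
\end{proposition}

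Let $\ell=\mathcal I^{-1}\{z-e_\m(x)\}s(x)$ be the influence function of $\hat\beta$. The derivative of $\psi_{t,\eta,\beta}$ with respect to $\beta$ at $\beta_0$ is
\[
\dot\psi_{t,\eta}=-e(1-e)\{y-tz-q(x,v)\}s(x).
\]
For $Q\in\cQ^+$, define
\begin{equation}\label{eq:phi}
\phi=\kappa(Q)^{-1}\big\{\bar\psi_{\tau^+,\eta_\star}+(Q\dot\psi_{\tau^+,\eta_\star})^\top\ell\big\},\qquad\sigma^2=P\phi^2.
\end{equation}
We call $\tau^+$ pathwise differentiable at $P$ if, for every bounded $g$ with $Pg=0$, the map $\theta\mapsto\tau^+\{(1+\theta g)P\}$ is defined near zero and differentiable at zero. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:eff}
Let $P\in\cP_C$ satisfy Condition \ref{cond:dual}. There is a sequence $\xi_n\to0$, which depends on $P$ but not on $\epsilon_n$, such that the following hold.
\begin{enumerate}
\item[(i)] $\UU_\alpha-\tau^+=\Op\{(1+\xi_n^2/\epsilon_n^2)n^{-1/2}\}$.
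\item[(ii)] Suppose also that Condition \ref{cond:unique} holds, and that $\epsilon_n\to0$ slowly enough that $\xi_n/\epsilon_n\to0$. Then $\phi$ does not depend on $Q\in\cQ^+$, and
\[
\UU_\alpha=\tau^++\Pr_n\phi+\Phi^{-1}(1-\alpha)\,\sigma n^{-1/2}+\op(n^{-1/2}).
\]
In particular, $\Pr(\tau^+\le\UU_\alpha)\to1-\alpha$ if $\sigma>0$.
\item[(iii)] In the setting of (ii), suppose that $\sigma>0$ and that $\tau^+$ is pathwise differentiable at $P$. Then $\phi$ is its efficient influence function. If $\UU'$ satisfies \eqref{eq:valid} for every $C$, then for every $h>0$,
\[
\limsup_{n\to\infty}\Pr(\UU'<\tau^++hn^{-1/2})\le\lim_{n\to\infty}\Pr(\UU_\alpha<\tau^++hn^{-1/2}).
\]
\end{enumerate}
\end{theorem}

Part (iii) says that no uniformly valid bound has more local power to exclude values above $\tau^+$. The admissible speed of $\epsilon_n$ in (ii) depends on $P$. For the $n^{-1/2}$ rate alone, one choice serves all distributions.

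\begin{corollary}\label{cor:rate}
For every $C$ and $0<\alpha'<\alpha$, there is a constant $\epsilon\in(0,1]$ with the following property. With $\epsilon_n\equiv\epsilon$, the bound $\UU_{\alpha'}$ satisfies \eqref{eq:valid}, and $\UU_{\alpha'}-\tau^+=\Op(n^{-1/2})$ for every $P\in\cP_C$ satisfying Condition \ref{cond:dual}.
\end{corollary}

\section{Illustration}

We compare the two procedures in an example that can be solved exactly. Let $X$ be uniform on $\{-1,1\}$, let $Z$ be an independent fair coin, and let $Y=ZX$. Take $s(x)=(1,x)^\top$, $\Lambda_1=\Lambda_0=\Lambda$ and $\delta_1=\delta_0=\delta\le1/4$. Let $\UU^{\mathrm{CL}}_\alpha$ be the upper bound in Corollary 1 of \citet{CL25}, with any balancing functions, any $\zeta\in(0,1)$ and any $\Lambda'>\Lambda$. For $N\sim\text{Poisson}(1)$, put
\[
G_\delta=\sum_{j\ge1}\min\{2\delta,\Pr(N\ge j)\}.
\]

\begin{proposition}\label{prop:example}
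In this example,
\[
\tau^+=\frac{(1+\Lambda)^2-4\Lambda(1-2\delta)}{(1+\Lambda)^2+4\Lambda(1-2\delta)},\qquad
\UU^{\mathrm{CL}}_\alpha\ge\frac{\Lambda-1+G_\delta}{\Lambda+1-G_\delta}-\op(1),
\]
and the lower bounds behave symmetrically about zero.
\end{proposition}

\begin{table}[htbp]
\centering
\caption{Limiting half-lengths of the intervals, from Proposition \ref{prop:example}.}\label{tab}
\begin{tabular}{lcccc}
\toprule
$(\Lambda,\delta)$&$(2,0)$&$(1,0.05)$&$(2,0.05)$&$(2,0.1)$\\
\midrule
Theorem \ref{thm:main}&0.059&0.053&0.111&0.169\\
\citet{CL25}, lower bound&0.333&0.179&0.483&0.602\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab} evaluates the two formulas. Their ratio is unbounded, for two separate reasons. When $\delta=0$ and $\Lambda\downarrow1$, the sharp length is of order $(\Lambda-1)^2$, while covariate balancing gives order $\Lambda-1$. When $\Lambda=1$ and $\delta\downarrow0$, the ratio diverges because $G_\delta/\delta\to\infty$. This second loss arises because a prediction set limits the number of exempt units, and the optimization can choose the units that were resampled most often.

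\section{Extensions and discussion}

\citet{CL25} also consider the pooled restriction $\Pr(|W|\le\log\Lambda)\ge1-\delta$. For $\delta<1$, Theorems \ref{thm:id} and \ref{thm:main} extend to it by using a single exemption indicator $D$ with $Q(D=1)=\delta$. In the proof of Lemma \ref{lem:den} one then bounds $Q|Z-e|$ from below, and the remaining arguments are unchanged. Each evaluation of \eqref{eq:M} is still a single convex program.

Several questions remain. Our coverage statements concern one fixed set of sensitivity parameters, and we do not claim the simultaneous validity established in the supplement of \citet{CL25}. We have verified Condition \ref{cond:dual} from primitive assumptions only for finitely supported covariates and bounded outcomes, although Theorem \ref{thm:main} needs neither restriction. Finally, our results are asymptotic. The choice of kernel, of the scale of $Y$ and of $\epsilon_n$ will matter in finite samples, and a data-driven choice that retains efficiency would be useful.

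\newpage
\begin{center}\bf\LARGE Supplementary Material\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Proofs of the identification results}

\subsection{Proof of Theorem \ref{thm:id}}

We begin with two lemmas. Given $F$, call $f(o,v)$ \emph{regular} if it is measurable in $o$ and continuous in $v$, and $F\max_v|f|<\infty$. Functions $q\in\mathcal H$ are continuous and satisfy $\sup|q|\le\|q\|$, so $\psi_{t,\eta}$ and $\langle\eta,r\rangle$ are regular whenever $F|Y|<\infty$.

\begin{lemma}\label{lem:minimax}
The set $\Pi(F)$ is convex and is compact under weak convergence. For regular $f$, the map $Q\mapsto Qf$ is continuous on $\Pi(F)$, with maximum $F\bar f$. For every convex set $\mathcal F$ of regular functions,
\[
\inf_{f\in\mathcal F}F\bar f=\max_{Q\in\Pi(F)}\inf_{f\in\mathcal F}Qf.
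\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:minimax}]
The set $\Pi(F)$ is convex and closed, and it is tight because $\cV$ is compact. A regular $f$ is an $F$-integrable map into the separable Banach space of continuous functions on $\cV$. Bounded continuous maps are dense among these in $L_1(F)$. Hence $Q\mapsto Qf$ is a uniform limit of continuous functions on $\Pi(F)$.

Clearly $Qf\le F\bar f$. For each $o$, select the first point of a fixed dense sequence in $\cV$ at which $f>\bar f-\varepsilon$. This measurable selection gives a $Q$ with $Qf\ge F\bar f-\varepsilon$, so the maximum is $F\bar f$.

The last assertion follows from the minimax theorem of \citet{Fan53}: the maximum over a compact convex set and the infimum over a convex set can be interchanged for a real function that is affine in each argument and continuous in the first.
\end{proof}

In particular, $\|Qr\|=\sup_{\|\eta\|\le1}Q\langle\eta,r\rangle$ is lower semicontinuous on $\Pi(F)$, and the maximum in \eqref{eq:M} is attained.

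\begin{lemma}\label{lem:den}
We have $\cQ=\{Q\in\Pi(P):Qr=0\}$. There is a $\kappa_0>0$ such that $\kappa(Q)\ge\kappa_0$ for every $Q\in\Pi(P)$ with $\|Qr\|\le\kappa_0$. Under Condition \ref{cond:mom}, $\kappa_0$ can be chosen to depend only on $C$ and the sensitivity parameters.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:den}]
Define the finite signed measure $\nu(A)=Q[(Z-e)\I\{(X,V)\in A\}]$, with Fourier transform $\hat\nu$. The first component of $Qr$ has squared norm
\[
\iint K\,d\nu\,d\nu=\frac12\hat\nu(0)^2+\frac12\int|\hat\nu(u)|^2\prod_j\frac{du_j}{\pi(1+u_j^2)}.
\]
This vanishes exactly when $\nu=0$, which is calibration. The other two components give the remaining restrictions in \eqref{eq:calib}.

Choose $z$ with $\delta_z<1$, and let $c=P(Z=z)(1-\delta_z)$. Choose $L$ with $P\{|\logit e_\m(X)|>L\}\le c/4$. If $\|Qr\|\le c/4$, then $Q(Z=z,D_z=0)\ge3c/4$, and so
\[
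Q\{\I(Z=z)|Z-e|\}\ge c':=(c/2)\expit(-L-\log\Lambda_z).
\]
The constant function $1$ has norm at most $\sqrt2$ in $\mathcal H$. Therefore
\[
|\kappa(Q)-Q\{(1-Z)e\}|=|Q(Z-e)|\le\sqrt2\|Qr\|.
\]
For either value of $z$, we get $\kappa(Q)\ge c'-\sqrt2\|Qr\|$. Take $\kappa_0=\min(c/4,c'/3)$. Under Condition \ref{cond:mom}, $c$ is bounded below, and Markov's inequality gives a uniform choice of $L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:id}]
First, take a full-data distribution satisfying the two assumptions. Let $D_z=\max\{\I(|W|>\log\Lambda_z),B_z\}$, where the $B_z$ are Bernoulli variables independent of everything else. By Assumption \ref{asmp:rmsm}, their means can be chosen so that $\Pr(D_z=1\mid Z=z)=\delta_z$. The vector $V$ is a function of $(X,U,B_1,B_0)$, and $\Pr(Z=1\mid X,U,B_1,B_0)=e(X,W)$. Hence the distribution $Q$ of $(O,V)$ belongs to $\cQ$, and $\tau_\ow=\tau(Q)$ by \eqref{eq:tau}.

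Second, take $Q\in\cQ$. Draw $(X,V)$ from its marginal under $Q$, and put $U=V$. Given $(X,V)$, independently draw $Z\sim\text{Bernoulli}(e)$ and each $Y(z)$ from the conditional distribution of $Y$ given $(X,V,Z=z)$ under $Q$. Where $Z=z$ has conditional probability zero, put $Y(z)=0$. By calibration, $(O,V)\sim Q$ and $e_\star=e(X,W)$. Assumption \ref{asmp:ign} holds by construction. Assumption \ref{asmp:rmsm} holds because $|W|>\log\Lambda_z$ implies $D_z=1$. Again $\tau_\ow=\tau(Q)$.

Finally, $\cQ$ is convex and compact, and $\tau(\cdot)$ is continuous on it by Lemmas \ref{lem:minimax} and \ref{lem:den}. Its image is therefore empty or a compact interval. Since $Q\psi_{t,\eta}=Q\psi_{t,0}-\langle\eta,Qr\rangle$, the infimum over $\eta$ is $\kappa(Q)\{\tau(Q)-t\}$ for $Q\in\cQ$ and $-\infty$ otherwise. Lemma \ref{lem:minimax} gives \eqref{eq:dual}, whose right side is negative exactly when $t>\tau^+$.
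\end{proof}

\subsection{Proof of Proposition \ref{prop:balance}}

\begin{proof}[\bf Proof of Proposition \ref{prop:balance}]
Let $e_\pm(x)=e(x,\pm\log\Lambda)$ and $R=Y-\tau^+Z$. Let $q(x)$ be the conditional quantile of $R$ given $X=x$ at level $(e_\m-e_-)/(e_+-e_-)\in(0,1)$. Put $\tilde e=e_+(X)$ if $R\le q(X)$, and $\tilde e=e_-(X)$ otherwise. Since $R$ is conditionally atomless, $\E(\tilde e\mid X)=e_\m(X)$. Thus $\tilde e$ is feasible in the definition of $\tau^{\mathrm{bal}}$.

Clearly $\tau^{\mathrm{bal}}\ge\tau^+$. Suppose that equality holds, so that $\E\{(Z-\tilde e)R\}\le0$. Under any $Q\in\cQ^+$, we have $\E\{(Z-e)R\}=0$ and $\E(e-\tilde e\mid X)=0$. Hence
\[
0\ge\E\{(e-\tilde e)R\}=\E\big(\E[(e-\tilde e)\{R-q(X)\}\mid X]\big).
\]
The integrand is nonnegative, and $R\ne q(X)$ almost surely. Therefore $e=\tilde e$ almost surely. Write $f_z=F_z\{q(X)+\tau^+z\mid X\}$. Calibration on $\{e=e_+\}$ gives $f_1=\Lambda f_0$, and calibration on $\{e=e_-\}$ gives $1-f_0=\Lambda(1-f_1)$. Thus $f_0=1/(1+\Lambda)$ and $f_1=\Lambda/(1+\Lambda)$, which is the stated identity.
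\end{proof}

\section{Proofs of the inference results}

\subsection{Proof of Theorem \ref{thm:main}}

In this subsection $P$ may vary with $n$, subject to Condition \ref{cond:mom} with fixed $C$. Stochastic orders refer to the joint distribution of the data, the bootstrap weights and any auxiliary variables.

Given a nonrandom $Q\in\Pi(P)$, we may draw $V_i$ from its conditional distribution given $O_i$, so that the $(O_i,V_i)$ are independent with distribution $Q$. Write $\QQ_n\in\Pi(\Pr_n)$ and $\QQ_\bs\in\Pi(\Pr_\bs)$ for their empirical and bootstrap distributions. For nonrandom $f$ with values in a Hilbert space, both $\QQ_nf$ and $\QQ_\bs f$ have mean $Qf$, and
\begin{equation}\label{eq:var}
\E\|\QQ_nf-Qf\|^2\le Q\|f\|^2/n,\qquad\E\|\QQ_\bs f-Qf\|^2\le2Q\|f\|^2/n.
\end{equation}
The first two derivatives of $\expit$ are bounded by one. With $\Delta=\beta-\beta_0$ and $B=|y|+|t|+\|\eta\|$, it follows that, for all $v$,
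\begin{equation}\label{eq:taylor}
\begin{gathered}
\|r_\beta-r\|=|e_\beta-e|\le\|s\|\|\Delta\|,\qquad
|\psi_{t,\eta,\beta}-\psi_{t,\eta}|\le B\|s\|\|\Delta\|,\\
|\psi_{t,\eta,\beta}-\psi_{t,\eta}-\dot\psi_{t,\eta}^\top\Delta|\le B\|s\|^2\|\Delta\|^2,\qquad
|\psi_{t,\eta}|\le2B,\qquad\|\dot\psi_{t,\eta}\|\le B\|s\|.
\end{gathered}
\end{equation}
We also have
\begin{equation}\label{eq:mle}
\hat\beta-\beta_0=\Pr_n\ell+\Op(n^{-1}),\qquad\hat\beta_\bs-\beta_0=\Pr_\bs\ell+\Op(n^{-1}).
\end{equation}
Indeed, by \eqref{eq:var}, either average log-likelihood has gradient $\Op(n^{-1/2})$ and Hessian $-\mathcal I+\Op(n^{-1/2})$ at $\beta_0$. Its third derivatives are bounded by the corresponding average of $\|s\|^3$, which is $\Op(1)$. Concavity then places the maximizer within $\Op(n^{-1/2})$ of $\beta_0$, and expanding the score gives \eqref{eq:mle}.

The proof uses three lemmas. The first is the usual dual form of an augmented Lagrangian.

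\begin{lemma}\label{lem:AL}
For every $\eta'\in\HH$,
\[
M(t;F,\beta,\eta,\rho)\le F\bar\psi_{t,\eta',\beta}+\frac\rho2\|\eta'-\eta\|^2.
\]
If $Q$ attains the maximum in \eqref{eq:M}, equality holds for $\eta'=\eta+Qr_\beta/\rho$, and then $\psi_{t,\eta',\beta}=\bar\psi_{t,\eta',\beta}$ $Q$-almost surely.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:AL}]
Completing the square shows that the objective in \eqref{eq:M} equals
\begin{equation}\label{eq:square}
Q\psi_{t,\eta',\beta}+\frac\rho2\|\eta'-\eta\|^2-\frac1{2\rho}\|Qr_\beta-\rho(\eta'-\eta)\|^2.
\end{equation}
This gives the inequality. Now let $Q$ be a maximizer and $\eta'=\eta+Qr_\beta/\rho$. The derivative of the objective from $Q$ toward any $Q'\in\Pi(F)$ is $(Q'-Q)\psi_{t,\eta',\beta}$, and it must be nonpositive. By Lemma \ref{lem:minimax}, $Q\psi_{t,\eta',\beta}=F\bar\psi_{t,\eta',\beta}$, which proves the remaining assertions.
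\end{proof}

The second lemma shows that $\hat\eta$ stays close to a nonrandom sequence, even when that sequence diverges. This is why no sample splitting is needed. Let $m_n(t)=M(t;P,\beta_0,0,\gamma_n)$, let $Q_{n,t}$ be a maximizer, and let $\eta_{n,t}=Q_{n,t}r/\gamma_n$.

\begin{lemma}\label{lem:pilot}
Let $P\in\cP_C$. For large $n$, the function $m_n$ has a unique zero $t_n$. The sequence $t_n$ is bounded, $t_n\ge\tau^+$ and $\|Q_{n,t_n}r\|\to0$. With $\eta_n=\eta_{n,t_n}$, we have $\|\eta_n\|\le\sqrt2n^{1/8}$ and $\|\hat\eta-\eta_n\|=\Op(n^{-1/8})$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:pilot}]
First, we locate the zero. Let $c_0=C^{1/4}\ge P|Y|$ and $A=1+c_0/\kappa_0$, so that $|\tau^+|\le A-1$. For $|t|\le A+1$, comparing $Q_{n,t}$ with a member of $\cQ$ gives $\|Q_{n,t}r\|^2\le4\gamma_n(c_0+A+1)$. For large $n$, Lemma \ref{lem:den} then gives $\kappa(Q_{n,t})\ge\kappa_0$, and hence
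\begin{equation}\label{eq:slope}
m_n(t')\ge m_n(t)+\kappa_0(t-t')\qquad(t'<t,\ |t|\le A+1).
\end{equation}
Also $m_n(\tau^+)\ge0$ and $m_n(A)\le c_0-A\kappa_0<0$. Thus there is a unique zero $t_n\in[\tau^+,A)$.

Second, we compare the sample and population programs. Let $b_n=\gamma_n^{-1}n^{-1/2}$ and
\[
H_{t,\beta}(\eta)=\Pr_n\bar\psi_{t,\eta,\beta}+\frac{\gamma_n}2\|\eta\|^2.
\]
By Lemma \ref{lem:AL}, $\hat m(t)=M(t;\Pr_n,\hat\beta,0,\gamma_n)$ is the minimum of $H_{t,\hat\beta}$ over the ball $\mathcal B_n=\{\|\eta\|\le\sqrt2/\gamma_n\}$. This ball contains $\hat\eta$ and every $\eta_{n,t}$.

Let $t$ run through any bounded nonrandom sequence, and draw the $V_i$ according to $Q_{n,t}$. By Lemma \ref{lem:AL}, $\Pr_n\bar\psi_{t,\eta_{n,t}}=\QQ_n\psi_{t,\eta_{n,t}}$ almost surely. Since $\Pr_n\bar\psi_{t,\eta}\ge\QQ_n\psi_{t,\eta}$ for all $\eta$,
\[
H_{t,\beta_0}(\eta)\ge H_{t,\beta_0}(\eta_{n,t})-\langle\eta-\eta_{n,t},(\QQ_n-Q_{n,t})r\rangle+\frac{\gamma_n}2\|\eta-\eta_{n,t}\|^2.
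\]
By \eqref{eq:var}, the inner product is $\Op(b_n)$ uniformly on $\mathcal B_n$, and $H_{t,\beta_0}(\eta_{n,t})=m_n(t)+\Op(b_n)$. By \eqref{eq:taylor} and \eqref{eq:mle}, $H_{t,\hat\beta}-H_{t,\beta_0}=\Op(b_n)$ uniformly on $\mathcal B_n$. Therefore $\hat m(t)=m_n(t)+\Op(b_n)$ and
\begin{equation}\label{eq:growth}
H_{t,\hat\beta}(\eta)\ge m_n(t)+\frac{\gamma_n}2\|\eta-\eta_{n,t}\|^2-\Op(b_n)\quad\text{uniformly on }\mathcal B_n.
\end{equation}

Finally, take any $c_n\to\infty$ with $c_nb_n\le1$. By \eqref{eq:slope}, $\hat m(t_n-c_nb_n)>0>\hat m(t_n+c_nb_n)$ with probability tending to one. Hence $\hat t-t_n=\Op(b_n)$. Using \eqref{eq:growth} at $t_n$,
\[
0=\hat m(\hat t)=H_{\hat t,\hat\beta}(\hat\eta)\ge H_{t_n,\hat\beta}(\hat\eta)-|\hat t-t_n|\ge\frac{\gamma_n}2\|\hat\eta-\eta_n\|^2-\Op(b_n).
\]
Thus $\|\hat\eta-\eta_n\|^2=\Op(b_n/\gamma_n)=\Op(n^{-1/4})$.
\end{proof}

The third lemma bounds $M_\bs$ from below by a bootstrap mean.

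\begin{lemma}\label{lem:oracle}
Let $P\in\cP_C$ and $Q\in\cQ^+$, and draw the $V_i$ according to $Q$. Put $\phi_n=\psi_{\tau^+,\eta_n}+(Q\dot\psi_{\tau^+,\eta_n})^\top\ell$. Then $Q\phi_n=0$ and $Q\phi_n^4=O(n^{1/2})$. Moreover, simultaneously for all $t$,
\[
M_\bs(t)\ge\QQ_\bs\phi_n-\hat\kappa\,(t-\tau^+)-R_n,
\]
where $\hat\kappa=\kappa(Q)+\op(1)$ and $R_n=\Op(\epsilon_n^2n^{-1/2})$ do not depend on $t$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:oracle}]
The moment statements follow from $Q\psi_{\tau^+,0}=0$, $Qr=0$, $P\ell=0$, Condition \ref{cond:mom} and $\|\eta_n\|=O(n^{1/8})$. Evaluate the objective of $M_\bs(t)$ at $\QQ_\bs$. With $\hat\kappa=\QQ_\bs\{Z(1-e_{\hat\beta_\bs})\}$, its value is
\[
\QQ_\bs\psi_{\tau^+,\eta_n,\hat\beta_\bs}-\hat\kappa\,(t-\tau^+)-\langle\hat\eta-\eta_n,\QQ_\bs r_{\hat\beta_\bs}\rangle-\frac1{2\rho_n}\|\QQ_\bs r_{\hat\beta_\bs}\|^2.
\]
By \eqref{eq:var}--\eqref{eq:mle}, $\hat\kappa=\kappa(Q)+\op(1)$ and $\|\QQ_\bs r_{\hat\beta_\bs}\|=\Op(n^{-1/2})$. The last two terms are thus $\Op(n^{-5/8})$, by Lemma \ref{lem:pilot}, and $\Op(\epsilon_n^2n^{-1/2})$. Also $(\QQ_\bs-Q)\dot\psi_{\tau^+,\eta_n}=\Op(n^{-3/8})$. Hence \eqref{eq:taylor} and \eqref{eq:mle} show that the first term is $\QQ_\bs\phi_n+\Op(n^{-7/8})$. The lemma follows because $\epsilon_n\ge1/\log n$.
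\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We first prove (i). It suffices to consider an arbitrary sequence of distributions in $\cP_C$. Use the construction in Lemma \ref{lem:oracle}, and let $\Pr^*$ denote probability given all the $(O_i,V_i)$. The statistic $\hat\tau_\bs$ does not involve the $V_i$, so $\UU_\alpha<\tau^+$ implies $\Pr^*(\hat\tau_\bs<\tau^+)\ge1-\alpha$. Further, $\hat\tau_\bs<\tau^+$ implies $\sqrt nM_\bs(\tau^+)<-\epsilon_n$. Since $\sqrt nR_n=\op(\epsilon_n)$,
\begin{equation}\label{eq:pstar}
\Pr^*(\hat\tau_\bs<\tau^+)\le\Pr^*(\sqrt n\,\QQ_\bs\phi_n<-\epsilon_n/2)+\op(1).
\end{equation}
Let $\sigma_n^2=Q\phi_n^2$. After passing to subsequences, there are two cases.

If $\sigma_n\le\epsilon_n^2$ for all $n$, then the right side of \eqref{eq:pstar} is $\op(1)$ by \eqref{eq:var}. Hence $\Pr(\UU_\alpha<\tau^+)\to0$.

If $\sigma_n>\epsilon_n^2$ for all $n$, then
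\[
\frac{Q\phi_n^4}{n\sigma_n^4}=O(n^{-1/2}\log^8n),\qquad
\frac{Q|\phi_n|^3}{\sqrt n\sigma_n^3}=O(n^{-1/8}\log^6n).
\]
The first bound shows that the sample variance of $\phi_n$ is $\sigma_n^2\{1+\op(1)\}$. The second bound, Markov's inequality and the Berry--Esseen theorem under $\Pr^*$ then give
\[
\Pr^*(\QQ_\bs\phi_n<0)=\Phi(-\sqrt n\,\QQ_n\phi_n/\sigma_n)+\op(1).
\]
By the Berry--Esseen theorem under $Q$, the right side converges in distribution to a uniform variable on $[0,1]$. With \eqref{eq:pstar}, this gives $\limsup_n\Pr(\UU_\alpha<\tau^+)\le\alpha$.

We next prove (ii), with $P$ fixed. For $t<\tau^+$, Lemma \ref{lem:oracle} gives $M_\bs(t)\ge\kappa_0(\tau^+-t)-\op(1)$, because $\QQ_\bs\phi_n=\Op(n^{-3/8})$. Thus $\Pr(\hat\tau_\bs\ge t)\to1$.

Now let $t>\tau^+$, or let $t$ be arbitrary if $\cQ$ is empty. By Theorem \ref{thm:id}, there is a fixed $\eta$ with $P\bar\psi_{t,\eta}<0$. We always have $\|\hat\eta\|\le\sqrt2n^{1/8}$, so $\rho_n\|\eta-\hat\eta\|^2\to0$. Lemma \ref{lem:AL} and \eqref{eq:var}--\eqref{eq:mle} give
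\[
M_\bs(t)\le\Pr_\bs\bar\psi_{t,\eta,\hat\beta_\bs}+\frac{\rho_n}2\|\eta-\hat\eta\|^2=P\bar\psi_{t,\eta}+\op(1).
\]
Thus $\Pr(\hat\tau_\bs\le t)\to1$. So $\hat\tau_\bs$ converges in probability to $\tau^+$, or to $-\infty$ if $\cQ$ is empty. By Markov's inequality, its conditional quantile $\UU_\alpha$ has the same limit. The statements for $\LL_\alpha$ follow by replacing $Y$ with $-Y$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:norate}}

\begin{proof}[\bf Proof of Proposition \ref{prop:norate}]
We use a randomization argument in the style of \citet{Dev82}. Let $Z$ be a fair coin independent of $X$. For a measurable $g:[0,1]\to\{0,1\}$, let $P_g$ be the distribution with $Y=g(X)$. Calibration gives $\tau^+(P_g)=0$. Let $P_{g,j}$ agree with $P_g$, except that $Y$ is an independent fair coin when $X\in A_j=(2^{-j},2^{-j+1}]$. All these distributions belong to $\cP_4$.

Put $a=1/\{1+\min(\Lambda_1,\Lambda_0)\}<1/2$. The following confounder is compatible with $P_{g,j}$. Outside $A_j$, let $e=1/2$. On $A_j$, let $e$ equal $a$ or $1-a$ with equal probability. A fraction $a$ of the treated units in $A_j$ have $e=a$, and we give them $Y=1$. A fraction $a$ of the controls in $A_j$ have $e=1-a$, and we give them $Y=0$. Assign the remaining outcomes so that $Y$ is a fair coin in each arm. On $A_j$,
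\[
\E\{(Z-e)Y\mid X\}=\tfrac12\{a(1-a)+(\tfrac12-a)a\}-\tfrac14a=\tfrac12a(1-2a)=:c>0.
\]
Hence $\tau^+(P_{g,j})\ge c2^{-j}$.

Choose increasing $n_j$ with $a_{n_j}\le c2^{-j}$. Divide each $A_j$ into $n_j^3$ equal cells, and let $g$ be constant on cells, with values given by independent fair coins. Except with probability at most $1/n_j$, no two of $n_j$ observations share a cell of $A_j$. After averaging over $g$, samples of size $n_j$ from $P_g$ and $P_{g,j}$ are therefore within $1/n_j$ in total variation. By \eqref{eq:valid}, $\limsup_j\E_g\Pr_{P_g}(\UU'<a_{n_j})\le\alpha$, where $\UU'$ is computed from $n_j$ observations. Fatou's lemma gives a $g$ with $\liminf_j\Pr_{P_g}(\UU'<a_{n_j})\le\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cond}}

\begin{proof}[\bf Proof of Proposition \ref{prop:cond}]
We first prove (i). Write $t=\tau^+$, restrict $x$ to the support of $X$, and restrict outcomes to an interval $[-B,B]$ that contains $Y$. Call a pair $(f,\lambda)$ feasible if each $f(x,z,\cdot)$ is $1$-Lipschitz and, for all $x,v,y_1,y_0$,
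\begin{equation}\label{eq:feas}
e\{f(x,1,y_1)+\lambda_1d_1\}+(1-e)\{f(x,0,y_0)+\lambda_0d_0\}\ge e(1-e)(y_1-y_0-t).
\end{equation}
Define its cost as $P(f+\lambda_Z\delta_Z)$. Every $\eta$ gives a feasible pair with $f=\bar\psi_{t,\eta}-\lambda_z\delta_z$ and cost $P\bar\psi_{t,\eta}$, because $q$ cancels from the weighted sum in \eqref{eq:feas}. By \eqref{eq:dual}, there are feasible pairs with costs tending to zero. We show that they can be replaced by bounded ones.

Write $f(x,z,y)=a_{xz}+\tilde f(x,z,y)$ with $\tilde f(x,z,0)=0$, and let $\theta=(a,\lambda)$, a finite-dimensional vector. For fixed $(x,d_1,d_0)$, the score $e$ ranges over an interval $[l,u]\subset[0,1]$. On this interval, \eqref{eq:feas} reads $L_\theta(e)\ge G(e)$, where
\begin{align*}
L_\theta(e)&=e(a_{x1}+\lambda_1d_1)+(1-e)(a_{x0}+\lambda_0d_0),\\
G(e)&=\max_{y_1,y_0}\{e(1-e)(y_1-y_0-t)-e\tilde f(x,1,y_1)-(1-e)\tilde f(x,0,y_0)\}.
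\end{align*}
Both $|G|$ and the Lipschitz constant of $G$ are at most $c=4B+|t|$.

Suppose that $L_{\theta'}\ge\min(L_\theta,2c)$ at both endpoints of every such interval. We claim that $\theta'$ is feasible with the same $\tilde f$. If $L_\theta\le2c$ at both endpoints, then $L_{\theta'}\ge L_\theta$ on the interval. Otherwise, say $L_\theta(u)>2c$, the other case being symmetric. Then $L_{\theta'}(l)\ge G(l)$ and $L_{\theta'}(u)\ge G(l)+c$. At $e=l+\omega(u-l)$ with $\omega\in[0,1]$, we obtain $L_{\theta'}(e)\ge G(l)+\omega c\ge G(e)$, as claimed.

The endpoint inequalities, together with the requirement that the cost not increase, form a finite linear system in $\theta'$. It is solved by $\theta$. Along the sequence its matrix is fixed and its right side is bounded. By \citet{Hof52}, a solvable system $A\theta'\ge b$ has a solution of norm at most $c_A\|b\|$, where $c_A$ depends only on $A$. We may therefore take the sequence to be bounded. The Arzel\`a--Ascoli theorem now gives a feasible pair $(f,\lambda)$ with cost at most zero.

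For this pair, define $q=q_1+q_0$, where
\begin{align*}
q_1(x,v)&=\max_y\{(1-e)(y-t)-f(x,1,y)-\lambda_1d_1\},\\
q_0(x,v)&=\min_y\{ey+f(x,0,y)+\lambda_0d_0\}.
\end{align*}
Inequality \eqref{eq:feas} says that $eq_1\le(1-e)q_0$. Hence $q_1\le(1-e)q$ and $eq\le q_0$. For $\eta=(q,\lambda)$, these two inequalities give $\psi_{t,\eta}\le f+\lambda_z\delta_z$ for $z=1$ and $z=0$, respectively. Thus $P\bar\psi_{t,\eta}\le0$.

It remains to extend $q$ to a member of $\mathcal H$. For each of the finitely many $(x,d_1,d_0)$, the function $q$ is Lipschitz in $e$, and hence in $\expit(w)$. It therefore extends to a finite sum of products of compactly supported Lipschitz functions of single coordinates. Such products belong to $\mathcal H$, because the reproducing kernel Hilbert space of $\exp(-|a-a'|)$ on $\R$ is the Sobolev space $H^1(\R)$. Finally, \eqref{eq:dual} gives $P\bar\psi_{t,\eta}\ge0$, which proves (i).

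We next prove (ii). For $Q\in\cQ^+$, we have $Q\psi_{\tau^+,\eta_\star}=0=P\bar\psi_{\tau^+,\eta_\star}$, so
\begin{equation}\label{eq:slack}
\psi_{\tau^+,\eta_\star}(O,V)=\bar\psi_{\tau^+,\eta_\star}(O)\qquad Q\text{-almost surely}.
\end{equation}
For fixed $(x,z)$, the right side is convex in $y$, and every maximizing $v$ gives the subgradient $z-e(x,w)$. A convex function is differentiable outside a countable set. Since $Y$ is conditionally atomless, $Z-e(X,W)$ almost surely equals this derivative. Hence $W$ is a function of $O$ that does not depend on $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eff} and Corollary \ref{cor:rate}}

Here $P\in\cP_C$ is fixed and satisfies Condition \ref{cond:dual}. Abbreviate $\psi_\star=\psi_{\tau^+,\eta_\star}$, and note that \eqref{eq:slack} holds. We use two further lemmas.

\begin{lemma}\label{lem:conv}
$\|\eta_n-\eta_\star\|\to0$.
\end{lemma}

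\begin{proof}[\bf Proof of Lemma \ref{lem:conv}]
Write $Q_n=Q_{n,t_n}$. By compactness, it suffices to consider a subsequence along which $Q_n\to Q_\infty$ and $t_n\to t_\infty\ge\tau^+$. Since $\|Q_nr\|\to0$, we have $Q_\infty\in\cQ$. The equation $m_n(t_n)=0$ gives $Q_n\psi_{t_n,0}=\gamma_n\|\eta_n\|^2/2\ge0$, so $\tau(Q_\infty)\ge t_\infty$. Thus $t_\infty=\tau^+$ and $Q_\infty\in\cQ^+$.

Lemma \ref{lem:AL} and Condition \ref{cond:dual} give, respectively,
\begin{align*}
0&=P\bar\psi_{t_n,\eta_n}+\tfrac12\gamma_n\|\eta_n\|^2\ge-\kappa(Q_\infty)(t_n-\tau^+)+\tfrac12\gamma_n\|\eta_n\|^2,\\
0&\ge Q_n\psi_\star=\tfrac12\gamma_n\|\eta_n\|^2+\kappa(Q_n)(t_n-\tau^+)-\gamma_n\langle\eta_\star,\eta_n\rangle.
\end{align*}
Eliminating $t_n-\tau^+$, we obtain
\[
\tfrac12\{1+\kappa(Q_n)/\kappa(Q_\infty)\}\|\eta_n\|^2\le\langle\eta_\star,\eta_n\rangle.
\]
Hence $\limsup\|\eta_n\|\le\|\eta_\star\|$. Also $P\bar\psi_{\tau^+,\eta_n}\le t_n-\tau^+\to0$. The map $\eta\mapsto P\bar\psi_{\tau^+,\eta}$ is nonnegative, convex and continuous, and so is weakly lower semicontinuous. Every weak limit point of $\eta_n$ is therefore a minimizer with norm at most $\|\eta_\star\|$, and must equal $\eta_\star$. Weak convergence and the bound on the norms imply strong convergence.
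\end{proof}

\begin{lemma}\label{lem:const}
Under Condition \ref{cond:unique}, both $\kappa(Q)$ and $Q\dot\psi_\star$ are constant on $\cQ^+$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:const}]
The claim for $\kappa$ is immediate. Let $\lambda_1,\lambda_0$ be the last two components of $\eta_\star$. Since $e(1-e)=(z-1+e)(z-e)$, equation \eqref{eq:slack} gives
\[
\dot\psi_\star=(1-Z-e)\{\bar\psi_\star+\lambda_Z(D_Z-\delta_Z)\}s(X)\qquad Q\text{-almost surely}.
\]
It suffices to show that, on $\{Z=z\}$, $\lambda_zD_z$ is a function of $W$ that does not depend on $Q\in\cQ^+$. If $\delta_z\in\{0,1\}$, then $D_z=\delta_z$ on this event.

Let $0<\delta_z<1$, and suppose that $Q(Z=z,D_z=1,|W|\le\log\Lambda_z)>0$ for some $Q\in\cQ^+$. Form $Q'$ by replacing $D_z$ with either $\I(|W|>\log\Lambda_z)$ or $1$. Both replacements are functions of $V$ that retain $W$, so they preserve calibration. Therefore
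\[
0=P\bar\psi_\star\ge Q'\psi_\star=-\lambda_zQ'\{\I(Z=z)(D_z-\delta_z)\}.
\]
The last expectation is negative for the first replacement and positive for the second, so $\lambda_z=0$. Thus either $\lambda_z=0$, or $D_z=\I(|W|>\log\Lambda_z)$ on $\{Z=z\}$ under every $Q\in\cQ^+$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:eff}]
Put $\xi_n=\|\eta_n-\eta_\star\|+n^{-1/8}$. By Lemmas \ref{lem:pilot} and \ref{lem:conv}, $\xi_n\to0$ and $\|\hat\eta-\eta_\star\|=\Op(\xi_n)$. The proof of Theorem \ref{thm:main}(ii) shows that $\hat\tau_\bs\to\tau^+$ in probability. Hence $M_\bs(\hat\tau_\bs)=-\epsilon_nn^{-1/2}$ with probability tending to one. Let $\tilde Q$ be a maximizer at $\hat\tau_\bs$. The bounds below are uniform over its choice.

First, we show that $\tilde Q$ behaves like a worst-case distribution. Since $\hat\eta=\Op(1)$,
\[
0\le\frac{\|\tilde Qr_{\hat\beta_\bs}\|^2}{2\rho_n}=\tilde Q\psi_{\hat\tau_\bs,\hat\eta,\hat\beta_\bs}+\epsilon_nn^{-1/2}=\Op(1).
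\]
With \eqref{eq:taylor}, this gives $\|\tilde Qr\|=\op(1)$ and $\tilde Q\psi_{\tau^+,0}\ge-\op(1)$. Let $f$ be regular with $P\max_vf^2<\infty$. Apply Lemma \ref{lem:minimax} to the convex family
\[
g=f+a\psi_{\tau^+,0}-\langle\eta,r\rangle\qquad(a\ge0,\ \eta\in\HH).
\]
The infimum of $Qg$ over this family is $Qf$ for $Q\in\cQ^+$ and $-\infty$ otherwise. So, for each $\varepsilon>0$, some fixed $g$ has $P\bar g\le\max_{\cQ^+}Qf+\varepsilon$. For this $g$,
\[
\tilde Qf\le\Pr_\bs\bar g-a\tilde Q\psi_{\tau^+,0}+\langle\eta,\tilde Qr\rangle\le P\bar g+\op(1).
\]
Since $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:near}
\tilde Qf\le\max_{Q\in\cQ^+}Qf+\op(1).
\end{equation}
In particular, $\tilde\kappa=\tilde Q\{Z(1-e_{\hat\beta_\bs})\}\ge\kappa_0-\op(1)$.

Second, we bound $\hat\tau_\bs$ from both sides. Formula \eqref{eq:square} with $\eta'=\eta_\star$ gives
\[
-\epsilon_nn^{-1/2}\le\tilde Q\psi_{\tau^+,\eta_\star,\hat\beta_\bs}-\tilde\kappa\,(\hat\tau_\bs-\tau^+)+\frac{\rho_n}2\|\hat\eta-\eta_\star\|^2.
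\]
Using \eqref{eq:taylor}, \eqref{eq:mle} and $\tilde Q\psi_\star\le\Pr_\bs\bar\psi_\star$, we obtain
\begin{equation}\label{eq:up}
\tilde\kappa\,(\hat\tau_\bs-\tau^+)\le\Pr_\bs\bar\psi_\star+(\tilde Q\dot\psi_\star)^\top\Pr_\bs\ell+\Op\{(\epsilon_n+\xi_n^2/\epsilon_n^2)n^{-1/2}\}.
\end{equation}
For the other direction, fix $Q\in\cQ^+$ and let $\phi$ be given by \eqref{eq:phi}. By Lemma \ref{lem:conv} and \eqref{eq:slack}, $\phi_n\to\kappa(Q)\phi$ in $L_2(Q)$, and both have mean zero. Lemma \ref{lem:oracle} at $t=\hat\tau_\bs$ and \eqref{eq:var} give
\begin{equation}\label{eq:low}
\hat\kappa\,(\hat\tau_\bs-\tau^+)\ge\kappa(Q)\Pr_\bs\phi-\op(n^{-1/2})-\Op(\epsilon_n^2n^{-1/2}).
\end{equation}
The averages $\Pr_\bs\bar\psi_\star$, $\Pr_\bs\ell$ and $\Pr_\bs\phi$ are $\Op(n^{-1/2})$, and $\tilde Q\dot\psi_\star=\Op(1)$. Thus $\hat\tau_\bs-\tau^+$ has the order stated in (i). Markov's inequality transfers this order to $\UU_\alpha-\tau^+$.

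Third, we prove (ii). By Lemma \ref{lem:const}, $\phi$ does not depend on $Q$. Applying \eqref{eq:near} to $\pm z(1-e)$ and to the coordinates of $\pm\dot\psi_\star$ gives $\tilde\kappa\to\kappa(Q)$ and $\tilde Q\dot\psi_\star\to Q\dot\psi_\star$ in probability. Then \eqref{eq:up} and \eqref{eq:low} yield
\[
\hat\tau_\bs=\tau^++\Pr_n\phi+(\Pr_\bs-\Pr_n)\phi+\op(n^{-1/2}).
\]
The conditional distribution of $\sqrt n(\Pr_\bs-\Pr_n)\phi$ converges to $\mathcal N(0,\sigma^2)$ almost surely \citep[Theorem 23.4]{vdV98}. Taking conditional quantiles proves (ii).

Finally, we prove (iii). Write $c_\alpha=\Phi^{-1}(1-\alpha)$. For bounded $g$ with $Pg=0$, let $\dot\tau_g$ be the derivative of $\tau^+$ in direction $g$, and let $P_{n,g}=(1+n^{-1/2}g)P$. By the implicit function theorem for $\beta_0$, we have $P_{n,g}\in\cP_{2C}$ for large $n$. Under $P$, the log-likelihood ratio of the two samples is $\sqrt n\,\Pr_ng-Pg^2/2+\op(1)$. Part (ii) and Le Cam's third lemma therefore give
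\[
\Pr_{P_{n,g}}\{\UU_\alpha<\tau^+(P_{n,g})\}\to\Phi\big[\{\dot\tau_g-P(\phi g)\}/\sigma-c_\alpha\big].
\]
Theorem \ref{thm:main}(i) forces $\dot\tau_g\le P(\phi g)$. Replacing $g$ with $-g$ gives equality, so $\phi$ is the efficient influence function.

Now suppose that $P(\phi g)>h$. For large $n$, the event $\{\UU'<\tau^+(P)+hn^{-1/2}\}$ implies $\UU'<\tau^+(P_{n,g})$, so it has probability at most $\alpha+o(1)$ under $P_{n,g}$. By the Neyman--Pearson lemma and the likelihood expansion, its probability under $P$ is at most $\Phi\{(Pg^2)^{1/2}-c_\alpha\}+o(1)$. The infimum of $(Pg^2)^{1/2}$ over such $g$ is $h/\sigma$. By (ii), $\Pr(\UU_\alpha<\tau^++hn^{-1/2})$ tends to $\Phi(h/\sigma-c_\alpha)$, which proves (iii).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:rate}]
Suppose that $\UU_{\alpha'}$ violates \eqref{eq:valid} for every constant $\epsilon=1/j$. Then there are increasing $n_j\ge\exp(j)$ at which the worst-case error probability with $\epsilon=1/j$ exceeds $\alpha$. Put $\epsilon_n=1/j$ for $n_j\le n<n_{j+1}$. This sequence tends to zero and satisfies $\epsilon_n\ge1/\log n$, which contradicts Theorem \ref{thm:main}(i) at level $\alpha'$. The rate follows from Theorem \ref{thm:eff}(i).
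\end{proof}

\subsection{Proof of Proposition \ref{prop:example}}

\begin{proof}[\bf Proof of Proposition \ref{prop:example}]
For $Q\in\cQ$, let $h_\pm=\E\{e(1-e)\mid X=\pm1\}$. Calibration gives $\tau(Q)=(h_+-h_-)/(h_++h_-)$. We have $h_+\le1/4$. At most a fraction $2\delta$ of the units with $X=-1$ have $|W|>\log\Lambda$, so $h_-\ge(1-2\delta)\Lambda/(1+\Lambda)^2$. To attain both bounds, let $e=1/2$ when $X=1$. When $X=-1$, let $e$ equal $0$ and $1$ with probability $\delta$ each, and $1/(1+\Lambda)$ and $\Lambda/(1+\Lambda)$ with probability $1/2-\delta$ each. This proves the formula for $\tau^+$.

The bootstrap program in Section 6.4 of \citet{CL25} maximizes a difference of weighted means, with weights $k_{\bs i}\omega_i$, subject to covariate balance. In arm $z$, of size $n_z$, up to $n_z\delta_{n,z}$ of the original units may have any $\omega_i\in[0,1]$, where $\delta_{n,z}\to\delta$. For the other units, $\omega_i$ ranges over an interval that converges to $[1/(1+\Lambda'),\Lambda'/(1+\Lambda')]$.

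In each arm, exempt the permitted number of units among those with $X=-1$, choosing the largest $k_{\bs i}$, and give them $\omega_i=0$. They make up a fraction $2\delta+\op(1)$ of their $(X,Z)$ cell. Within the cell, the proportion of units with $k_{\bs i}\ge j$ converges to $\Pr(N\ge j)$, and the sum of these proportions over $j\ge1$ converges to one. The exempt units therefore carry a fraction $G_\delta+\op(1)$ of the bootstrap mass of the cell. Note that $G_\delta\le G_{1/4}=1/2+\exp(-1)<1$.

Choose the remaining $\omega_i$ to be constant within cells, so that in both arms $\sum_ik_{\bs i}\omega_i$ equals $n\Lambda/\{4(1+\Lambda)\}$ for $X=1$ and $n(1-G_\delta)/\{4(1+\Lambda)\}$ for $X=-1$. The required constants converge to $\Lambda/(1+\Lambda)$ and $1/(1+\Lambda)$. Since $\Lambda'>\Lambda$, they are permitted with probability tending to one. These weights balance every function of $X$ exactly, and their objective value is $(\Lambda-1+G_\delta)/(\Lambda+1-G_\delta)$. Taking bootstrap quantiles gives the stated bound. Exchanging the two values of $X$ gives the lower bounds.
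\end{proof}

\end{document}
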